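\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\P{\mathbb P}
\def\A{\mathbb A}
\def\F{\mathbb F}
\def\K{\mathbb K}
\def\fq{\mathbb F_{q^2}}
\def\cC{\mathcal C}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\cW{\mathcal W}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\begin{document}
\title{On non-singular hypersurfaces with many points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be the number of $\fq$-rational points on a non-singular
hypersurface of dimension $n$ and degree $d=O(q)$. It is shown that, unless
$N=o(q^{2n+1})$, there are positive integers $a,b,k$ with $\gcd(a,b)=1$
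such that
$$
d\sim \frac ba\,q\, ,\qquad N\sim \frac{q^{2n+1}}{k\,a^{n+1}}\, ,
$$
and that every such triple occurs. The hypersurface either attains the
Weil--Deligne bound, in which case its equation is determined, or has at most
about half as many points as that bound allows. In particular, the Fermat
curve of degree $(q+1)/2$ is the only non-singular plane curve of that degree
with more than $(\frac18+o(1))q^3$ points, and the constant $\frac18$ is best
possible.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}
Let $\cX$ be a non-singular hypersurface of dimension $n\ge1$ and degree $d$
in $\P^{n+1}$, defined over $\fq$. By \cite[Thm.~8.1]{del}, the number $N$ of
its $\fq$-rational points satisfies
\begin{equation}\label{eq1.1}
N\le q^{2n}+\dots+q^2+1+\frac{(d-1)^{n+2}+(-1)^n(d-1)}{d}\,q^n\, .
\end{equation}
For $n=1$ this is the Hasse--Weil bound. If equality holds, $\cX$ is called
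{\em maximal}. When $d$ has the order of $q$, the right-hand side is
asymptotic to $d^{n+1}q^n$, and so has the order of $q^{2n+1}$.

The Fermat hypersurface
\begin{equation}\label{eq1.2}
X_0^d+\dots+X_{n+1}^d=0
\end{equation}
is maximal whenever $d$ divides $q+1$; for $d=q+1$ it is the Hermitian
hypersurface. Cossidente, Hirschfeld, Korchm\'aros and Torres \cite{chkt}
proved that, for odd $q\ge11$, the Fermat curve is the only non-singular plane
maximal curve of degree $(q+1)/2$. Here no maximality is assumed, and the
possible asymptotic values of both $d$ and $N$ are found in every dimension.

Let $G$ be a subgroup of ${\rm PGU}(2,q)$ of order $a$ acting freely on the
zeros of $U^{q+1}+V^{q+1}$ in $\P^1$. Write the quotient map
$\P^1\to\P^1/G$ as $(A_0:A_1)$, with forms of degree $a$ over $\fq$. A binary
form $f_G$ of degree $d=(q+1)/a$ is defined by
$f_G(A_0,A_1)=U^{q+1}+V^{q+1}$. Groups $G_0,G_1,\dots$ of this kind, all of
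order $a$, give the hypersurface
\begin{equation}\label{eq1.3}
f_{G_0}(X_0,X_1)+f_{G_1}(X_2,X_3)+\dots=0\, ,
\end{equation}
where the last term is $X_{n+1}^d$ if $n$ is odd. The main result is the
following (see \S\ref{s5}).

\begin{theorem}\label{thm1}
For each $n\ge 1$ there is a constant $c$ with the following property. Let
$T\ge2$ and $q\ge T^{3c}$. Let $\cX$ be a non-singular hypersurface of
dimension $n$ over $\fq$ with
\begin{equation}\label{eq1.4}
d\le Tq\, ,\qquad N\ge q^{2n+1}/T\, .
\end{equation}
\begin{enumerate}
\item[\rm(1)] There are unique positive integers $a,b,k$ with $\gcd(a,b)=1$
such that
$$
\Big|d-\frac ba\,q\Big|\le T^cq^{1/2}\, ,\qquad
\Big|N-\frac{q^{2n+1}}{k\,a^{n+1}}\Big|\le T^cq^{2n+1/2}\, .
$$
\item[\rm(2)] The hypersurface $\cX$ is maximal if and only if $b=k=1$. In
this case $ad=q+1$, and $\cX$ is projectively equivalent over $\fq$ to a
hypersurface {\rm(\ref{eq1.3})}.
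\end{enumerate}
\end{theorem}

Every triple $(a,b,k)$ occurs in every dimension, and the exponent $1/2$ in
the estimate for $d$ cannot be lowered (see \S\ref{s4}). The ratio of $N$ to
the bound (\ref{eq1.1}) is close to $1/(kb^{n+1})$. So, when $d$ has the order
of $q$, the limit points of this ratio are exactly
$$
1,\ \tfrac12,\ \tfrac13,\ \dots\quad\text{and}\quad 0\, .
$$
If $d/q$ tends to an irrational number, then $N=o(q^{2n+1})$. For the degree
considered in \cite{chkt}, maximality can be replaced by half of it.

\begin{corollary}\label{cor1}
For each $n\ge1$ there is a constant $C$ such that every non-singular
hypersurface of dimension $n$ and degree $(q+1)/2$ over $\fq$ with
$$
N>2^{-n-2}q^{2n+1}+Cq^{2n+1/2}
$$
is projectively equivalent over $\fq$ to {\rm(\ref{eq1.2})}. The coefficient
$2^{-n-2}$ cannot be lowered.
\end{corollary}

The constants $c$ and $C$ are not computed. Thus the results say nothing for
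small $q$, where \cite{chkt} still applies, and they only reach degrees in a
range $q^{1-\epsilon}\le d\le q^{1+\epsilon}$ with $\epsilon=\epsilon(n)>0$.

The closest earlier results assume maximality. The degrees of plane maximal
curves were restricted in \cite{akt}, and examples other than the Fermat and
Hurwitz curves were found in \cite{abs}. Diagonal maximal hypersurfaces are
treated in \cite{oli}. Ma and Wang \cite{mw} showed that, for $q\ge125$, every
maximal curve of genus greater than $\frac12(q^{5/3}-2q+q^{2/3})$ is a Galois
quotient of the Hermitian curve. Both \cite{chkt} and \cite{mw} rely on the
linear series $|(q+1)P_0|$ of a maximal curve, whose special properties are
not available under (\ref{eq1.4}).

The method of St\"ohr and Voloch \cite{sv} is used here to place $\cX$ on a
hypersurface $B(x,x^q)=0$ with $B$ of small degree; for equations of this
shape see \cite{gv} and \cite[\S5]{chkt}. As in \cite{mw}, heights are applied
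to the resulting family of divisors with high contact, and in the extremal
case these divisors become hyperplanes on a cover. The integrality in
Theorem~\ref{thm1} comes from counting points over $\F_{q^8}$ in two ways, in
the spirit of Shintani descent.

\noindent{\bf Convention.} Put $r=n+1$, let $p$ be the characteristic, and let
$\K=\bar\F_q$. {\em Rational point} means $\fq$-rational point. A quantity is
{\em bounded} if it is at most $T^{c'}$ with $c'$ depending only on $n$. A
polynomial or a variety is bounded if its degree is, and a rational function
is bounded if it is a quotient of bounded polynomials. Except in \S\ref{s4},
the factor implied by $O(\cdot)$ is bounded. Taking $c$ large, we may assume
that $q$ exceeds each bounded quantity that occurs.

\section{Background}\label{s2}
This section collects the facts on rational points and heights that are
needed. B\'ezout's theorem is used freely: in a space of dimension depending
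only on $n$, components, intersections and images under bounded maps of
bounded varieties are bounded.

\begin{lemma}\label{l2.1}
\begin{enumerate}
\item[\rm(1)] For an effective cycle of dimension $j$ and degree $D$ in an
affine space over a field containing $\F_Q$, the sum of its multiplicities at
the $\F_Q$-points is at most $DQ^j$.
\item[\rm(2)] Let $Y$ be an absolutely irreducible affine variety of dimension
$j>0$ and degree $D$, and let $Q>2(j+1)D^2$. If $Y$ is defined over $\F_Q$,
then
$$
|\#Y(\F_Q)-Q^j|\le D^2Q^{j-1/2}+5D^{13/3}Q^{j-1}\, .
$$
Otherwise $Y$ has at most $D^2Q^{j-1}$ points with coordinates in $\F_Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), intersect with $j$ general linear combinations of the polynomials
$x_i^Q-x_i$. The first part of (2) is \cite[Thm.~7.1]{cm}. For the second,
apply (1) to the intersection of $Y$ with its conjugate.
\end{proof}

Fix a normal projective variety with an ample divisor. The {\em height} of a
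non-zero tuple $(a_i)$ of rational functions is
$$
h(a_i)=-\sum_D\min_i{\rm ord}_D(a_i)\,\deg D\ \ge 0\, ,
$$
the sum being over the prime divisors. The height of a polynomial is that of
its coefficients, and the height of a single function $u$ is $h(1,u)$. By
Gauss's lemma, the height of a product of polynomials is the sum of their
heights.

\begin{lemma}\label{l2.2}
Let $\cX\subset\P^r$ be a non-singular hypersurface of degree $d$, and let $u$
be a positive integer with $(2r+1)u\le d-3$. If $a_i\in\K(\cX)$ and
$h(1,a_1,a_2,\dots)\le ud$, then $a_i=R_i/R_0$ for forms $R_i$ of degree
$2ru$.
\end{lemma}
\begin{proof}
If $0\le w\le d-3$, a divisor of degree at most $wd$ on $\cX$ has
$h^0\le\binom{w+r}r$. For $r=2$ this is Max Noether's theorem
\cite[Thm.~2.1]{har}. The general case follows by induction, on restricting to
a non-singular hyperplane section $H$.

Let $D$ be the common polar divisor of the $a_i$. It is the polar divisor of a
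general linear combination $a$ of them. Put $v=2ru$. Then
$$
h^0(vH+D)\le\binom{v+u+r}{r}<2\binom{v+r}{r}\, .
$$
So $aR_0=R$ on $\cX$ for some forms $R_0\neq0$ and $R$ of degree $v$. Hence
$R_0$ vanishes on $D$, and each $a_iR_0$ is a section of $\cO_\cX(v)$, that
is, a form.
\end{proof}

The next lemma is a uniform version, for function fields, of N\'eron's
comparison of heights \cite{ner}.

\begin{lemma}\label{l2.3}
Let $\cC$ be a non-singular projective curve over $\K$, and let
$F\in\K(\cC)[U,V]$ be absolutely irreducible of bounded degree. Put
$\alpha=\deg_VF\ge1$ and $\beta=\deg_UF$. Let $P=(u,v)$ be a non-singular
point of $F=0$ over $\K(\cC)$, and put $\hat h(P)=h(F)+h(u)+h(v)$.
\begin{enumerate}
\item[\rm(1)] $\beta h(u)-\alpha h(v)=O\big((h(F)\hat h(P))^{1/2}\big)$.
\item[\rm(2)] Let $P'=(u',v')\ne P$ be another such point. For $w\in\cC$, let
$m_w$ be the order to which the maps $P,P':\cC\to\P^1\times\P^1$ agree at $w$.
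There are integers $0\le i_w\le m_w$ with
$$
\sum_w i_w=\frac{h(u)+h(u')}{\alpha}
+O\big((\hat h(P)\hat h(P'))^{1/2}\big)\, .
$$
Also, $i_w=m_w$ if $u,v$ and the coefficients of $F$ are regular at $w$ and
$F_V(u,v)$ does not vanish there.
\end{enumerate}
\end{lemma}
\begin{proof}
On $\cC\times\P^1\times\P^1$, let $H_0,H_1,H_2$ be the classes of the fibres
of the three projections. The closure of $F=0$ is an integral surface of class
$h(F)H_0+\beta H_1+\alpha H_2$. On its minimal desingularization,
$$
H_0H_1=\alpha,\qquad H_0H_2=\beta,\qquad H_1H_2=h(F),\qquad H_i^2=0\, .
$$
By adjunction and minimality, the canonical class relative to $\cC$ is
$h(F)H_0+(\beta-2)H_1+(\alpha-2)H_2$ minus an effective divisor lying over the
singular locus. The section $\sigma$ given by $P$ is not contained in this
divisor, so $-\sigma^2\le O(\hat h(P))$.

By the Hodge index theorem, the intersection form is negative semidefinite on
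$H_0^\perp$. This space contains $D=\sigma-H_1/\alpha$, the corresponding
class $D'$ for $P'$, and $D''=\beta H_1-\alpha H_2$. We have
$D^2=O(\hat h(P))$, $D''^2=-2\alpha\beta h(F)$ and
$$
DD''=\beta h(u)-\alpha h(v)+h(F)\, ,\qquad
DD'=\sigma\sigma'-\frac{h(u)+h(u')}{\alpha}\, .
$$
Both estimates follow from the Cauchy--Schwarz inequality, with $i_w$ the
intersection number of $\sigma$ and $\sigma'$ over $w$. This number is at most
$m_w$, and equals $m_w$ where the original surface is non-singular.
\end{proof}

\section{Hypersurfaces of degree close to $q$}\label{s3}
In this section and in \S\ref{s5} the following notation is used:
\begin{enumerate}
\item[(a)] $\cX$ is non-singular and satisfies (\ref{eq1.4});
\item[(b)] $f(x_1,\dots,x_r)=0$ is its affine equation, $K=\K(\cX)$, and
$f_r=\partial f/\partial x_r$, which may be assumed non-zero;
\item[(c)] $x^q=(x_1^q,\dots,x_r^q)$;
\item[(d)] for a polynomial $R$ over $\K$, the polynomial $\bar R$ is obtained
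by raising the coefficients to the $q$-th power, and $R^*(x,y)=\bar R(y,x)$.
\end{enumerate}
Since $N\le 2dq^{2n}$, we have $d\ge q/(2T)$.

Let $D^\alpha$ be the Hasse derivatives of $K$ with respect to
$x_1,\dots,x_n$. By implicit differentiation, for a polynomial $R$ the
function $f_r^{2|\alpha|}D^\alpha R$ is given by a polynomial of degree at
most $\deg R+2|\alpha|d$. A polynomial
$A=\sum A_\beta(x)z^\beta\in K[z_1,\dots,z_r]$ defines a function $A(x;z)$ on
$\cX\times\cX$. Its order of vanishing along the diagonal is called the
{\em order} of $A$.

\begin{lemma}\label{l3.1}
There is an irreducible $A\in K[z]$ of bounded degree and height $O(q^2)$
whose order $e$ satisfies $q=O(e)$.
\end{lemma}
\begin{proof}
Let $\cX_0$ be the affine part of $\cX$ where $f_r\ne0$. By
Lemma~\ref{l2.1}(1), its complement has $O(q^{2n})$ rational points. So
$\cX_0$ has at least $q^{2n+1}/(2T)$.

Put $M=\lceil5T^2\rceil$ and $t=r!M^n$. Having order at least $Mt$ imposes at
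most $(Mt)^n<\binom{t+r}r$ linear conditions on a polynomial of degree at most
$t$. By Cramer's rule, there is a solution $A\ne0$ whose coefficients are
polynomials of degree $O(q)$. Its order $e\ge Mt$ is finite, since $t<d$.

The polynomial $A(x;x^{q^2})$ has degree at most $2tq^2$, and vanishes on
$\cX$ to order at least $e$ at each rational point of $\cX_0$. If it were
non-zero on $\cX$, Lemma~\ref{l2.1}(1) would give
$$
e\,q^{2n+1}/(2T)\le 2tq^2\cdot d\cdot q^{2n-2}\, ,
$$
so that $e\le4T^2t$, a contradiction. Hence $A(x;x^{q^2})=0$ on $\cX$.

It follows that, for each rational point $P$ of $\cX_0$, the function $A(x;P)$
vanishes to order at least $q^2$ at $P$. We may suppose that $e<q$. For some
$\alpha$ with $|\alpha|=e$, the function
$f_r^{2e}\sum (D^\alpha A_\beta)x^\beta$ is non-zero. It is a polynomial of
degree $O(eq)$ vanishing at all these points $P$. By Lemma~\ref{l2.1}(1),
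$q^{2n+1}=O(eq^{2n})$. Finally, replace $A$ by an irreducible factor of
largest order.
\end{proof}

\begin{proposition}\label{p3.2}
There is a bounded, absolutely irreducible polynomial $B=B^*\in\fq[x,y]$ with
the following properties$:$
\begin{enumerate}
\item[\rm(1)] $B(x,x^q)=0$ on $\cX;$
\item[\rm(2)] if $R\in\K[x,y]$ is bounded and not divisible by $B$, then
$R(x,x^q)$ vanishes at only $O(q^{2n})$ rational points of $\cX$, and so is
non-zero on $\cX;$
\item[\rm(3)] the hypersurface $\cW:B=0$ has geometrically integral generic
fibres over both $x$ and $y$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $A$ from Lemma~\ref{l3.1}, with one coefficient equal to $1$. For
$0<|\alpha|\le e/2$, the polynomial $\sum(D^\alpha A_\beta)z^\beta$ has order
at least $e/2$. If it were non-zero, it would be prime to $A$. On a general
plane through the point $z=x$, the two polynomials would then define curves of
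bounded degree without common component and with intersection number at least
$e/2$. This is impossible, so $D^\alpha A_\beta=0$ for all these $\alpha$.

Therefore $A_\beta=a_\beta^{q'}$ with $a_\beta\in K$, where $q'\le q$ is a
power of $p$ and $q/q'$ is bounded. The tuple $(a_\beta)$ has height $O(q)$.
By Lemma~\ref{l2.2}, $a_\beta=R_\beta/R$ with bounded polynomials. Put
$B_0(z,y)=\sum\bar R_\beta(y)z^{\beta q/q'}$. Then
\begin{equation}\label{eq3.1}
B_0(z,x^q)=R(x)^qA(x;z)^{q/q'}\quad\text{in }K[z]\, .
\end{equation}
So some irreducible factor $B$ of $B_0$ satisfies (1).

The pairs $(P,P^q)$ with $P\in\fq^r$ form the image of $\F_q^{2r}$ under an
invertible linear map. Since $B=R=0$ has dimension $2n$, part (2) follows from
Lemma~\ref{l2.1}(1). At each rational point, $B^*(P,P^q)=B(P,P^q)^q=0$. By
(2), $B^*$ is proportional to $B$. After scaling, $B=B^*\in\fq[x,y]$.

As $B=B^*$ is not a $p$-th power, some $B_{x_i}$ is non-zero. By (2),
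$B_{x_i}(x,x^q)\ne0$ in $K$. So (\ref{eq3.1}) shows that $B(z,x^q)$ is a
scalar multiple of $A$. Being irreducible over $K$ with a non-singular
$K$-point, it is absolutely irreducible. By (2), it has the same degree in $z$
as $B(z,y)$. Hence $B(z,y)$ is absolutely irreducible over $\K(y)$, and (3)
follows by symmetry.
\end{proof}

By (1) and (2), putting $y=x^q$ turns each non-zero bounded function on $\cW$
into a non-zero function on $\cX$. Let $s$ be the degree of $B$ in $x$, and
let $C_y$ be the hypersurface $B(\cdot,y)=0$. For a general point
$(x,y)\in\cW$, let $\xi(x,y)\in\check\P^r$ be the tangent hyperplane to $C_y$
at $x$. Write $B(x,x^q)=\lambda f$. Then
\begin{equation}\label{eq3.2}
B_{x_i}(x,x^q)\equiv\lambda\,\partial f/\partial x_i\pmod f\, ,
\end{equation}
so that $\xi(x,x^q)$ is the tangent hyperplane to $\cX$ at $x$.

\begin{remark}\label{r3.3}
A plane curve of degree $D$ with a non-singular point is absolutely
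irreducible if and only if no curve of smaller degree meets it there with
multiplicity greater than $D^2$. This says that a matrix of Taylor
coefficients has maximal rank. Suppose that $D$ is bounded, and that the point
and the coefficients of the curve are bounded functions on some variety. If
the curve is generically absolutely irreducible and non-singular at the point,
then both properties, and the degrees in each variable, persist outside the
zeros of a bounded polynomial that is non-zero on that variety.
\end{remark}

\begin{proposition}\label{p3.4}
$N=dq^{2n}/s+O(q^{2n+1/2})$.
\end{proposition}
\begin{proof}
For generic $(x,y)\in\cW$ and generic vectors $w,w'$, Bertini's theorem shows
that $B(x+Uw+Vw',y)$ is absolutely irreducible. It has degree $s$ in $V$, and
its $V$-derivative at the origin is non-zero. By Remark~\ref{r3.3}, there are
independent $w,w'\in\fq^r$ for which all this remains true, and such that the
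leading form of $f$ does not vanish at $w'$. Take them as the first and last
coordinate vectors. Then $f$ may be taken monic of degree $d$ in $x_r$. The
properties above hold wherever some bounded polynomial $R$, non-zero on $\cW$,
does not vanish. We may assume that $B_{x_r}^2B_{y_r}$ divides $R$. Put
$\rho=R(x,x^q)$.

For $\tau\in\fq^{n-1}$, consider the plane curve $f(x_1,\tau,x_r)=0$. Call a
component {\em good} if $\rho$ is non-zero on it, and let $d_\tau$ be the
total degree of the good components. By (\ref{eq3.2}), these are simple, and
the greatest common divisor of $f$ and $\rho$ on this plane has degree
$d-d_\tau$. The resultant of $f$ and $\rho$ with respect to $x_r$ is non-zero
of degree $O(q^2)$. As a polynomial over $\K(x_1)$, it has multiplicity at
least $d-d_\tau$ at $\tau$. So Lemma~\ref{l2.1}(1) gives
\begin{equation}\label{eq3.3}
\sum_\tau(d-d_\tau)=O(q^{2n-2})\, .
\end{equation}

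Let $\cC$ be the normalization of a good component, of degree $e$ say. Apply
Lemma~\ref{l2.3}(2) to
$$
F=B((U,\tau,V),x^q),\qquad P=(x_1,x_r),\qquad P'=(x_1^{q^2},x_r^{q^2})\, .
$$
The point $P'$ is a non-singular point of $F=0$, because $F(P')=B(x,x^q)^q$
and $F_V(P')=B_{y_r}(x,x^q)^q$. We have $h(x_1)=e$, $\hat h(P)=O(qe)$ and
$\hat h(P')=O(q^2e)$. Therefore
$$
\sum i_w=q^2e/s+O(q^{3/2}e)\, .
$$
At an affine point with $\rho\neq0$, the number $i_w$ is $1$ if the point is
rational and $0$ otherwise. At the other affine places $m_w\le{\rm ord}_w\rho$,
and at infinity $m_w\le-{\rm ord}_w x_1$. These places contribute $O(qe)$ in
all. Now sum over the good components and over $\tau$, and use (\ref{eq3.3})
and Proposition~\ref{p3.2}(2).
\end{proof}

Choose general linear forms $l_0,\dots,l_n$ in the homogeneous coordinates of
$y$, and $l_0',\dots,l_n'$ in those of $\xi$. Put $u_j=l_j/l_0$ and
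$v_j=l_j'/l_0'$, and define
$$
\mu_i=[\K(\cW):\K(x,u_1,\dots,u_i,v_{i+1},\dots,v_n)]\, ,\qquad 0\le i\le n\, .
$$
Then $\mu_n=s$. Also $\mu_0=[\K(\cW):\K(x,\xi)]$, since the $v_j$ are
coordinates on the space of hyperplanes through $x$.

\begin{proposition}\label{p3.5}
The $\mu_i$ are bounded, and $\mu_i/\mu_{i-1}=q/d+O(q^{-1/2})$ for
$1\le i\le n$.
\end{proposition}
\begin{proof}
On $\cX$, the maps $y=x^q$ and $\xi$ are given by base-point-free systems of
forms of degrees $q$ and $d-1$; for $\xi$ this is the non-singularity of
$\cX$. Put $\phi=(u_1,\dots,u_{i-1},v_{i+1},\dots,v_n)$. A component of a
general fibre of $\phi$ on $\cX$ is a curve, of degree $e$ say. The pencils
$u_i$ and $v_i$ have no base point on it. So, on its normalization $\cC$,
\begin{equation}\label{eq3.4}
h(u_i)=qe\, ,\qquad h(v_i)=(d-1)e\, ,
\end{equation}
while a tuple of bounded polynomials in $x,\phi$ has height $O(e)$. Any given
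non-zero bounded function on $\cW$ is non-zero on the general $\cC$.

First, $v_1,\dots,v_n$ are algebraically independent over $\K(x)$. Otherwise,
take a minimal dependent subset, containing $v_1$ say. It satisfies a bounded
relation whose leading coefficient in $v_1$ is non-zero on $\cW$. For $i=1$,
Gauss's lemma gives $h(v_1)=O(e)$, contrary to (\ref{eq3.4}).

Thus both $y$ and $\xi$ are generically finite on the generic fibre of $\cW$
over $x$. So the $\mu_i$ are finite, and hence bounded. By Bertini's theorem
\cite[Thm.~6.3]{jou}, the generic fibre of $(x,\phi)$ on $\cW$ is a
geometrically irreducible curve. Write the irreducible relation between $u_i$
and $v_i$ over $\K[x,\phi]$ as $F(u_i^{p^j},v_i^{p^j})=0$, with $j$ as large
as possible. Then $F$ and $p^j$ are bounded, and $F$ is absolutely irreducible
over $\K(x,\phi)$. The point $(u_i^{p^j},v_i^{p^j})$ is a generic, hence
non-singular, point of $F=0$. In the notation of Lemma~\ref{l2.3},
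$\alpha/\beta=\mu_i/\mu_{i-1}$. By Remark~\ref{r3.3}, part (1) of that lemma
applies on $\cC$. With (\ref{eq3.4}), it gives
$\beta q-\alpha(d-1)=O(q^{1/2})$.
\end{proof}

\section{The examples}\label{s4}
This section shows that all the cases allowed by Theorem~\ref{thm1} occur.

\begin{proposition}\label{p4.1}
The hypersurface {\rm(\ref{eq1.3})} is non-singular and maximal. If all the
$G_j$ are cyclic, it is projectively equivalent over $\fq$ to
{\rm(\ref{eq1.2})}.
\end{proposition}
\begin{proof}
The zeros of $U^{q+1}+V^{q+1}$ form $d$ unramified fibres of $(A_0:A_1)$. So
$f_G$ exists and has simple roots. Since $p\nmid d$, the hypersurface is
non-singular. It is the image of the Hermitian hypersurface under a finite
morphism over $\fq$. Its middle $\ell$-adic cohomology therefore embeds in
that of the Hermitian hypersurface, on which the Frobenius eigenvalues are all
$(-q)^n$. This proves maximality.

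Let $G\ne1$ be cyclic. The map $(U:V)\mapsto(-V^q:U^q)$ commutes with $G$ and
fixes only the zeros of $U^{q+1}+V^{q+1}$. So it interchanges the two fixed
points of $G$, which are therefore rational and orthogonal. After a unitary
change of coordinates we may take $A_0=U^a$ and $A_1=V^a$, and then
$f_G=X_0^d+X_1^d$.
\end{proof}

As $p\nmid a$, each $G_j$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. For
$n=1$, the dihedral groups give the curves of Lucas type in \cite{abs}.

\begin{proposition}\label{p4.2}
Fix positive integers $n,a,b,k$. For every large prime $q\equiv-1\pmod{ak}$,
there is a non-singular hypersurface of dimension $n$ over $\fq$ with
$$
d=\frac ba\,(q+1)\, ,\qquad N=\frac{q^{2n+1}}{k\,a^{n+1}}+O(q^{2n+1/2})\, .
$$
\end{proposition}
\begin{proof}
Let $F(X_0,X_1,X_2^k,\dots,X_r^k)$ be a general form of this shape and of
degree $bk$, with integer coefficients. By Bertini's theorem, it cuts a
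non-singular hypersurface on $\P^r$ and on each coordinate subspace, and
vanishes at no vertex. This remains true modulo a large prime $q$. Put
$e=(q+1)/(ak)$. The $e$-th power map is \'etale on each coordinate stratum. So
the hypersurface
$$
F(X_0^e,X_1^e,X_2^{ke},\dots,X_r^{ke})=0
$$
is non-singular, of degree $b(q+1)/a$.

The rational points with a zero coordinate number $O(q^{2n})$. For any other,
take $X_0=1$ and put $z=(X_1^e,X_2^{ke},\dots,X_r^{ke})$. Then
$z_i^q=\zeta_iz_i$ with $\zeta_i^{ak}=1$, and each $z$ comes from $e(ke)^n$
points.

The values with all $\zeta_i=1$ are the solutions of $F(1,z)=0$ in
$(\F_q^*)^r$, and there are $q^n+O(q^{n-1/2})$ of them. For any other $\zeta$,
the point $z$ is a common zero of $F(1,z)$ and $F(1,\zeta z)$. These
irreducible polynomials are not proportional, since $F(1,z)$ has non-zero
constant and linear terms. As $z$ lies in a coordinatewise multiple of
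$\F_q^r$, Lemma~\ref{l2.1}(1) leaves $O(q^{n-1})$ values.
\end{proof}

\begin{remark}\label{r4.3}
The error $q^{1/2}$ in the degree does occur. Let $E$ be an elliptic curve
over $\mathbb Q$ and put $A=\{u\in E^{r+1}:\sum u_i=0\}$. The quotient of $A$
by the symmetric group is $\P^r$. Choose a hyperplane $\Pi$ over $\mathbb Q$
whose pull-back $D\subset A$ is non-singular, and reduce modulo a large prime
$p$.

Let $\Phi$ be the $q$-Frobenius of $E$, with trace $t$. The separable isogeny
$1+\Phi$ induces an endomorphism $\psi$ of $\P^r$ given by forms of degree
$q+1+t$. The hypersurface $\psi^*\Pi$ is non-singular, since its pull-back
$(1+\Phi)^*D$ is. Every point of $A$ that $1+\Phi$ sends into $D(\F_q)$ is
$\fq$-rational. So $d=q+1+t$ and $N\ge(1+o(1))q^{2n+1}/(r+1)!$. Finally,
$|t|\ge q^{1/2}$ for infinitely many powers $q$ of $p$, because the trace for
$q^2$ is $t^2-2q$.
\end{remark}

\section{Proof of the main result}\label{s5}
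The first aim is to show that $q^{2n+1}/N$ is close to an integer. This
integer is the degree of a cover, which is now constructed.

Let $P_0,\dots,P_4$ be a generic chain: the pairs $(P_0,P_1)$, $(P_2,P_1)$,
$(P_2,P_3)$, $(P_4,P_3)$ lie on $\cW$, and each point is generic over the
preceding ones subject to this. Put $K_i=\K(P_i)$ and $L=K_0\cdots K_4$, and
let $K_i^s$ be the separable closure of $K_i$. By Proposition~\ref{p3.2}(3),
$L$ is regular over each $K_i$. By Proposition~\ref{p3.5}, the hypersurface
$C_{P_1}$ moves when $P_0$ is fixed. So $P_0,P_2,P_4$ are independent generic
points of $\A^r$, and likewise $P_1,P_3$.

The field $K_0^sK_1\cap K_0K_1^s$ is Galois over $K_0K_1=\K(\cW)$; let $G$ be
its group. By regularity, this field can be written as
$$
M_0K_1=K_0M_1\, ,
$$
with $M_i/K_i$ Galois of group $G$. The other links of the chain give
$M_2,M_3,M_4$ in the same way, and $M_0L=\dots=M_4L$. Let
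$\pi:\cS\to\P^r$ be the normalization of $\P^r$ in $M_0$, and $\cS'$ the
normalization in $M_1$.

Step (a) below is a standard independence argument; see \cite{ch}, and compare
the algebraic regularity lemma of \cite{tao}.

\begin{lemma}\label{l5.1}
\begin{enumerate}
\item[\rm(1)] The group $G$ has bounded order.
\item[\rm(2)] The field $M_0M_4$ is separably closed in $M_0L$.
\item[\rm(3)] For some bounded $t$, the sections of $\pi^*\cO(t)$ generate
$M_0$ over $K_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E$ be the separable closure of $K_0K_4$ in $L$. Its degree is the number
of geometric components of the locus $\Theta$ of $(P_1,P_2,P_3)$ over
$K_0K_4$, and so is bounded.

(a) We show that $E\subset K_0^sK_4^s$. Over the compositum $\Omega$ of
$\overline{K_0K_2}$ and $\overline{K_2K_4}$, the pair $(P_1,P_3)$ is a generic
point of a product of two geometrically integral varieties. So
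$E\subset\Omega$. For $z\in E$ there is therefore a relation
$$
z\,R(P_0,P_2,P_4)=\sum a_jb_j\, ,\qquad a_j\in\overline{K_0K_2},\quad
b_j\in\overline{K_2K_4}\, ,
$$
with $R$ a non-zero polynomial. Since $P_2$ is generic over
$\overline{K_0K_4}$, it can be specialized over this field to a general point
of $\K^r$. This gives $z\in\bar K_0\bar K_4$. As $z$ is separable over
$K_0K_4$, the claim follows.

(b) We show that $EK_4^s=M_0K_4^s$. The separable closure of $K_0K_4$ in
$LK_4^s$ is $EK_4^s$. Since $M_0\subset M_4L$, this field contains $M_0$.
Conversely, (a) gives $EK_4^s=MK_4^s$ for some $M\subset K_0^s$. Then $M$ lies
in $\overline{K_1\cdots K_4}(P_0)$, which is regular over $\bar K_1(P_0)$.
Hence $M\subset K_0K_1^s$, that is, $M\subset M_0$.

By (b), $|G|=[E:K_0K_4]$, which proves (1). The separable closure of $K_0K_4$
in $M_4L$ is $EM_4$. It has degree at most $|G|^2$, and contains $M_0M_4$,
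which has degree $|G|^2$. This proves (2).

A general linear projection maps $\Theta$ onto a hypersurface and keeps its
components distinct. The equation of this hypersurface is bounded, also as a
polynomial in $P_0,P_4$. The ratios of the coefficients of one of its factors
generate $E$. By (b), these ratios are functions on $\cS$ over $\bar K_4$, and
they generate its function field over that of $\P^r$. By Gauss's lemma, their
common polar divisor has bounded degree. After multiplication by the form
defining its push-forward to $\P^r$, they become sections of $\pi^*\cO(t)$
with $t$ bounded. Such sections are spanned by those defined over $\K$, and
(3) follows.
\end{proof}

Since $B=B^*$, the variety $\cW$ has an $\F_q$-structure with Frobenius map
$(x,y)\mapsto(y^q,x^q)$. Its $\F_q$-points are the pairs $(P,P^q)\in\cW$ with
$P$ rational. The corresponding semilinear automorphism of $K_0K_1$
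interchanges $K_0$ and $K_1$. So it extends to $M_0K_1$ in $|G|$ ways, and
each extension $\sigma$ interchanges $M_0$ and $M_1$.

Each $\sigma$ gives an $\F_q$-model of the cover of $\cW$, and $\sigma^2$
gives an $\fq$-model of $\cS$. Since $q^2>|G|$, Lemma~\ref{l5.1}(3) provides a
generator $z$ of $M_0/K_0$ fixed by $\sigma^2$, with a bounded monic minimal
polynomial $g(x,z)$. Use $u=(x,z)$ and $v=(y,\sigma z)$ as birational
coordinates on $\cS$ and $\cS'$. The locus $\tilde\cW$ of $(u,v)$ is a
component of the inverse image of $\cW$ in $\cS\times\cS'$. It is bounded, and
stable under $(u,v)\mapsto(v^q,u^q)$.

Let $\cW^\circ$ be the non-empty open set of $\cW$ where $R\ne0$, with $R=R^*$
bounded and chosen so that, on $\cW^\circ$,
\begin{enumerate}
\item[(i)] both projections are smooth;
\item[(ii)] the map $(x,\xi)$ has finite fibres;
\item[(iii)] the discriminants of $g(x,\cdot)$ and $\bar g(y,\cdot)$ do not
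vanish, for any of the $|G|$ choices of $\sigma$.
\end{enumerate}
For (ii), it suffices to include in $R$ the leading coefficients of the
equations of the $y_j$ over $\K[x,v_1,\dots,v_n]$, with $v_j$ as in
\S\ref{s3}. The part $\tilde\cW^\circ$ of $\tilde\cW$ over $\cW^\circ$ is a
connected component of a finite \'etale cover, and
\begin{equation}\label{eq5.1}
\tilde\cW^\circ\cong\cW^\circ\times_{\P^r}\cS
\cong\cW^\circ\times_{\P^r}\cS'\, .
\end{equation}
By Proposition~\ref{p3.2}(2), there is a rational point $P\in\cX$ with
$(P,P^q)\in\cW^\circ$. Take for $\sigma$ a Frobenius element at this point, so
that the point lifts to an $\F_q$-point of $\tilde\cW^\circ$. Put
$$
\cZ=\{x:(x,x^q)\in\cW^\circ\}\, ,\qquad
\tilde\cZ=\{u:(u,u^q)\in\tilde\cW^\circ\}\, .
$$
By (i), $\cZ$ is non-singular of dimension $n$. The set $\tilde\cZ$ is open
and closed in $\pi^{-1}(\cZ)$. So it is finite and \'etale over $\cZ$, its
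components are disjoint, and its degree is $O(q)$. Let $\tilde\cX$ be the
component through the rational lift of $P$, and let $\gamma\le|G|$ be its
degree over $\cX$.

\begin{proposition}\label{p5.2}
$N=q^{2n+1}/\gamma+O(q^{2n+1/2})$.
\end{proposition}
\begin{proof}
Let $u\in\tilde\cX$ lie over a rational point. The points $(u,u^q)$ and
$(u^{q^2},u^q)$ of $\tilde\cW^\circ$ have the same images in $\cW^\circ$ and
in $\cS'$. By (\ref{eq5.1}), $u$ is rational. So $\tilde\cX$ has
$\gamma N+O(q^{2n})$ rational points. By Lemma~\ref{l2.1}(2),
$$
\#\tilde\cZ(\fq)=\#\tilde\cW^\circ(\F_q)=q^{2n+1}+O(q^{2n+1/2})\, .
$$
A component of $\tilde\cZ$ with a rational point is defined over $\fq$. It
therefore suffices to show that there is only one such component.

Consider the variety of chains $(u_0,\dots,u_4)$ with all four links in
$\tilde\cW^\circ$. By (i) and Proposition~\ref{p3.2}(3), it is irreducible of
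dimension $r+4n$. By Lemma~\ref{l5.1}(2), its generic fibre over $(u_0,u_4)$
is geometrically irreducible. So the variety of pairs of chains with the same
ends has just one component $\cY$ dominating $\cS\times\cS$. This component is
bounded, of dimension $8n$. On the other components, the images $x,x'\in\A^r$
of the ends satisfy a non-zero bounded equation $R_1(x,x')=0$.

Let $Y$ be a component of $\cZ$. We claim that $R_1(x,x^{q^4})$ is non-zero on
$Y$. Otherwise, for $Q\in Y$, the polynomial $R_1(\cdot,Q^{q^4})$ vanishes on
$Y$ to order at least $q^4$ at $Q$. By B\'ezout's theorem, it vanishes on all
of $Y$. So either one such polynomial is non-zero, or the coefficients of
$R_1(\cdot,x')$ vanish on a conjugate of $Y$. In both cases $Y$ is bounded.
The same argument, with $q$ in place of $q^4$, now shows that
$Y\subset C_{Q^q}$ for every $Q\in Y$. At a fixed point $Q_0\in Y$, infinitely
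many of the pairs $(Q_0,Q^q)$ lie in $\cW^\circ$ and have the same $\xi$. This
contradicts (ii), and proves the claim.

By Lemma~\ref{l2.1}, a component of $\tilde\cZ$ defined over $\fq$ has
$q^{8n}+O(q^{8n-2})$ points $u$ over $\F_{q^8}$. Each gives two chains with
the same ends,
$$
(u,u^q,u^{q^2},u^{q^3},u^{q^4})\, ,\qquad
(u,u^{q^7},u^{q^6},u^{q^5},u^{q^4})\, .
$$
By the claim and Lemma~\ref{l2.1}(1), all but $O(q^{8n-3})$ of these pairs lie
on $\cY$. On the other hand, the tuples $(u,u^q,\dots,u^{q^7})$ with
$u\in\F_{q^8}^{r+1}$ form the image of $\F_q^{8(r+1)}$ under an invertible
linear map. By Lemma~\ref{l2.1}(2), at most $q^{8n}+O(q^{8n-1/2})$ of them lie
on $\cY$. Hence there cannot be two such components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}{\rm(1)}]
Put $\mu_r=\gamma$. By Propositions \ref{p3.4}, \ref{p3.5} and \ref{p5.2},
$$
\mu_i/\mu_{i-1}=q/d+O(q^{-1/2})\, ,\qquad 1\le i\le r\, .
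$$
These fractions have bounded denominators, so they are all equal. Write their
value as $a/b$ in lowest terms. Then $\gamma b^r=\mu_0a^r$, and hence there is
a positive integer $k$ with
\begin{equation}\label{eq5.2}
\mu_i=ka^ib^{r-i}\, ,\qquad 0\le i\le r\, .
\end{equation}
Both estimates follow. For large $c$, they force $ka^r\le2T$ and determine
$ka^r$ and $b/a$, which gives uniqueness.
\end{proof}

\begin{lemma}\label{l5.3}
Suppose that $b=k=1$. Then $|G|=a^r$, and $\cS$ is $\fq$-isomorphic to $\P^r$.
In suitable coordinates, $\pi$ is given by forms $\pi_0,\dots,\pi_r$ of degree
$a$ over $\fq$, and a homogeneous equation $f$ of $\cX$ satisfies
\begin{equation}\label{eq5.3}
f(\pi_0,\dots,\pi_r)=U_0^{q+1}+\dots+U_r^{q+1}\, .
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{eq5.2}), we have $\mu_0=1$, $\mu_1=a$, $s=a^n$ and $\gamma=a^r$. So
$\xi$ maps the generic fibre of $\cW$ over $x$ birationally onto $\P^n$, and
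the inverse map is given by coprime forms of degree $\mu_1=a$. By symmetry,
the general $C_y$ has such a parametrization too. Also, $M_3$ lies in
$M_1K_2K_3$, which is purely transcendental over $M_1$. Since $P_1$ and $P_3$
are independent, $\cS'$ is unirational.

For general $v\in\cS'$ over $y$, let $L_v\subset\cS$ be the closure of the
fibre of $\tilde\cW^\circ$. By (\ref{eq5.1}), it is a prime divisor mapped
birationally onto $C_y$, and
\begin{equation}\label{eq5.4}
\pi^*C_y=\sum_{v\mapsto y}L_v\, .
\end{equation}
As $\cS'$ is unirational, the general $L_v$ are linearly equivalent. Let
$\Lambda$ be the linear system they span. By (ii), the map $v\mapsto L_v$ is
generically finite, so $\dim\Lambda\ge r$.

Parametrize one general $L_{v_0}$ by $\P^n$ as above. After removing fixed
components, $\Lambda$ cuts on this $\P^n$ a system of dimension
$\dim\Lambda-1$, consisting of hypersurfaces of some degree $e\ge1$. By
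(\ref{eq5.4}), a sum of $|G|$ of these hypersurfaces is contained in the
divisor cut by $B(\cdot,y)$, which has degree $sa$. Thus
$$
e\,|G|\le sa=\gamma\le|G|\, .
$$
So $e=1$, $|G|=a^r$ and $\dim\Lambda=r$.

The general member of $\Lambda$ is therefore some $L_v$, and the map defined
by $\Lambda$ sends it onto a hyperplane, by a projectivity in the parameters.
So this map $\cS\dashrightarrow\P^r$ is birational, and through it $\pi$ is
given by coprime forms of degree $a$. A general fibre of $\pi$ has $a^r$
points, so by B\'ezout's theorem these forms have no common zero. They define
a finite morphism, whence $\cS\cong\P^r$. Since $\cS$ has a rational point,
the isomorphism may be taken over $\fq$.

Give $\cS'$ the conjugate coordinates. Then $\tilde\cW$ has degree $1$ in $u$,
and is stable under $(u,v)\mapsto(v^q,u^q)$. So it is defined by a Hermitian
form, which is non-degenerate since $\dim\Lambda=r$. In an orthonormal basis,
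$\tilde\cX$ is dense in the hypersurface $\sum U_i^{q+1}=0$. As $\gamma=|G|$,
this hypersurface is the whole of $\pi^*\cX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}{\rm(2)}]
By part (1), $N/(d^rq^n)=1/(kb^r)+O(q^{-1/2})$. So maximality implies
$b=k=1$.

Conversely, let $b=k=1$. By (\ref{eq5.3}), $ad=q+1$, and so $p\nmid a$. If
$a=1$ there is nothing more to prove. Otherwise, let $\hat G$ be the group of
linear maps fixing every $\pi_i$. Each element of
$G\subset{\rm PGL}(r+1,\K)$ has $a$ lifts to $\hat G$. So $|\hat G|=a^{r+1}$,
which is the degree of $\K[U]$ over $\K[\pi_0,\dots,\pi_r]$. The latter is
therefore the ring of invariants. By (\ref{eq5.3}), $\hat G$ consists of
unitary matrices over $\fq$.

A linear group of order prime to $p$ with a polynomial ring of invariants is
generated by pseudo-reflections \cite[Ch.~V, \S5.5]{bou}. Here their root
lines are rational, and orthogonal to their mirrors. They span the space, as
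there is no linear invariant. Group them into the connected components of the
relation of non-orthogonality. This decomposes $\fq^{r+1}$ into an orthogonal
sum, and $\hat G$ into a product of irreducible reflection groups. All the
basic invariants of each factor have degree $a$.

Since its order is prime to $p$, each factor lifts to an irreducible complex
reflection group with the same degrees. By the classification of Shephard and
Todd \cite{st}, the degrees of such a group are not all equal if its rank is
at least $3$. So every summand has dimension $1$ or $2$.

Combine the summands of dimension $1$ in pairs, leaving at most one, and
choose an orthonormal basis adapted to the resulting blocks. After a linear
change of the $\pi_i$ over $\fq$, the forms $\pi_{2j},\pi_{2j+1}$ are the
basic invariants of the $j$-th block, and $\pi_r=U_r^a$ if a summand is left.
The group of the $j$-th block has order $a^2$ and contains exactly $a$
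scalars. Its image $G_j$ in ${\rm PGU}(2,q)$ thus has order $a$, and
$(\pi_{2j}:\pi_{2j+1})$ is the quotient map.

Setting the other variables equal to zero in (\ref{eq5.3}) expresses
$U_{2j}^{q+1}+U_{2j+1}^{q+1}$ as a form in $\pi_{2j},\pi_{2j+1}$. Its zeros
are simple, so $G_j$ acts freely on them, and this form is $f_{G_j}$. Since
the $\pi_i$ are algebraically independent, $f=0$ is equation (\ref{eq1.3}). By
Proposition~\ref{p4.1}, $\cX$ is maximal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Take $T=2^{n+2}$. Since $N\le2dq^{2n}$, the hypothesis forces $q\ge T^{3c}$
when $C$ is large. Theorem~\ref{thm1}(1) gives $a=2$ and $b=1$, and then $k=1$
if $C\ge T^c$. Groups of order $2$ are cyclic, so Theorem~\ref{thm1}(2) and
Proposition~\ref{p4.1} give (\ref{eq1.2}). The last assertion is
Proposition~\ref{p4.2} with $(a,b,k)=(2,1,2)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{akt} A. Aguglia, G. Korchm\'aros and F. Torres, Plane maximal curves,
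{\em Acta Arith.} {\bf 98} (2001), 165--179.
\bibitem{abs} N. Arakelian, H. Borges and P. Speziali, The Hurwitz curve over
a finite field and its Weierstrass points for the morphism of lines,
arXiv:1811.09224.
\bibitem{bou} N. Bourbaki, {\em Groupes et alg\`ebres de Lie}, Chapitres 4--6,
Hermann, Paris, 1968.
\bibitem{cm} A. Cafure and G. Matera, Improved explicit estimates on the
number of solutions of equations over a finite field, {\em Finite Fields
Appl.} {\bf 12} (2006), 155--185.
\bibitem{ch} Z. Chatzidakis and E. Hrushovski, Model theory of difference
fields, {\em Trans. Amer. Math. Soc.} {\bf 351} (1999), 2997--3071.
\bibitem{chkt} A. Cossidente, J.W.P. Hirschfeld, G. Korchm\'aros and F.
Torres, On plane maximal curves, {\em Compositio Math.} {\bf 121} (2000),
163--181.
\bibitem{del} P. Deligne, La conjecture de Weil I, {\em Publ. Math. IH\'ES}
{\bf 43} (1974), 273--307.
\bibitem{gv} A. Garcia and J.F. Voloch, Wronskians and linear independence in
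fields of prime characteristic, {\em Manuscripta Math.} {\bf 59} (1987),
457--469.
\bibitem{har} R. Hartshorne, Generalized divisors on Gorenstein curves and a
theorem of Noether, {\em J. Math. Kyoto Univ.} {\bf 26} (1986), 375--386.
\bibitem{jou} J.-P. Jouanolou, {\em Th\'eor\`emes de Bertini et applications},
Birkh\"auser, Boston, 1983.
\bibitem{mw} L. Ma and Y. Wang, Maximal curves of large genus or with many
automorphisms, arXiv:2612.22937.
\bibitem{ner} A. N\'eron, Quasi-fonctions et hauteurs sur les vari\'et\'es
ab\'eliennes, {\em Ann. of Math.} {\bf 82} (1965), 249--331.
\bibitem{oli} J.A. Oliveira, On diagonal equations over finite fields,
arXiv:2008.12232.
\bibitem{st} G.C. Shephard and J.A. Todd, Finite unitary reflection groups,
{\em Canad. J. Math.} {\bf 6} (1954), 274--304.
\bibitem{sv} K.-O. St\"ohr and J.F. Voloch, Weierstrass points and curves over
finite fields, {\em Proc. London Math. Soc.} {\bf 52} (1986), 1--19.
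\bibitem{tao} T. Tao, Expanding polynomials over finite fields of large
characteristic, and a regularity lemma for definable sets, {\em Contrib.
Discrete Math.} {\bf 10} (2015), 22--98.
\end{thebibliography}
\end{document}
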